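# Sharp rates for the quadratic optimization bias, and its removal under convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurdogan and Shkolnik corrected sample eigenvectors so that their quadratic optimization bias tends to zero. Their theorem has a fixed sample size, spikes of order $p$, no inequality constraints and no rate. We prove a finite-sample bound for their estimator that allows growing samples, weak spikes and many factors. For strong spikes we find its limit law and show that it is minimax, including the constant when the sample size grows. We then give a new estimator for quadratic programs over convex sets in which factor risk can be hedged. Its regret has the minimax order $p/(n\lambda)$ for $p\ge n$, where $\lambda$ is the weakest spike. With strong spikes and diagonal noise covariance, it attains the true optimum however slowly $n\to\infty$.

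## 1. The problem and previous results

Let $\Sigma=BB^\top+\Gamma$, where $B$ is $p\times q$ and $B^\top B\succeq\lambda I$ with $\lambda>0$. We observe a $p\times n$ matrix $Y=BX^\top+E$, with $n>q$, and wish to maximize
$$Q(w)=\langle\zeta,w\rangle-\tfrac12w^\top\Sigma w .$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Let $U$ be an orthonormal basis of $\operatorname{col}B$, and put $P=UU^\top$, $z=\zeta/|\zeta|$ and $z_\perp=(I-P)z$.

For a matrix $H$ of estimated eigenvectors, let $u(H)$ be the normalized component of $z$ orthogonal to $\operatorname{col}H$. The *quadratic optimization bias* is $\mathcal E(H)=U^\top u(H)$. Thus $|\mathcal E|^2\le|B^\top u|^2/\lambda$.

The correction of Gurdogan and Shkolnik [1] is as follows. Let $\ell_1\ge\dots\ge\ell_n$ be the eigenvalues of $Y^\top Y$, and let $V$ hold the first $q$ eigenvectors. Put
$$L=\operatorname{diag}(\ell_1,\dots,\ell_q),\quad \hat\tau=\frac{\sum_{j>q}\ell_j}{n-q},\quad H=YVL^{-1/2},\quad \Psi^2=I-\hat\tau L^{-1}.$$
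Then $H_\sharp$ is an orthonormal basis for the columns of
$$H_+=H\Psi+\frac{z-HH^\top z}{1-|H^\top z|^2}\,z^\top H(\Psi^{-1}-\Psi).$$
This is the estimator of [1] when $Y$ has rank $n$, as it does in their setting. Write $u_\sharp=u(H_\sharp)$. Centering the data replaces $Y$ by $YO$, where $O$ has orthonormal columns; then $n,X,E$ refer to the transformed data.

**The theorem to be improved** [1, Theorem 9]. Suppose that $n$ is fixed, $X$ has rank $q$, $B^\top B/p$ has an invertible limit and $\liminf|z_\perp|>0$. Suppose also that, almost surely,
$$E^\top E/p\to\gamma^2I,\qquad E^\top B/p\to0,\qquad E^\top z/\sqrt p\to0 .$$
Then $\mathcal E(H_\sharp)\to0$ almost surely.

This does not control the realized objective. By [1, Theorem 1], the discrepancy between the realized and predicted optima is
$$\hat D_p=2-\big(|B^\top u_\sharp|^2+u_\sharp^\top\Gamma u_\sharp\big)/\hat\gamma^2+o(1),\qquad\hat\gamma^2=\hat\tau/p .\tag{1}$$
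It is bounded only if $\mathcal E=O(p^{-1/2})$, a rate supported in [1] by simulation. Section 1.3 of [1] leaves open rates, inequality constraints, weaker spikes, other aspect ratios and misspecified $q$.

**Other work.**

* The case $q=1$ is due to Goldberg, Papanicolaou and Shkolnik [2]. Several equality constraints or reference directions are treated in [3, 4, 5], with fixed $n$, spikes of order $p$ and first-order limits.
* As reported in [1], Lee and Shkolnik have central limit theorems for the one-spike estimator. I have not seen that work, and claim no novelty for the case $q=1$, $n$ fixed, $\lambda\asymp p$.
* Seong, Hong and Jung [6] find the limiting eigenvector alignments of James–Stein estimators for $p\asymp n$ and bounded spikes.
* Under gross-exposure constraints, Fan, Zhang and Yu [7] bound the excess variance of a portfolio by $O_P(\sqrt{\log p/n})$. In our setting the optimal variance itself is of order $1/p$.
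* Ding, Li and Zheng [8] and Chang, Ding, Shi and Zhang [9] construct portfolios whose variance ratio to the global minimum tends to one. The latter allow $p\gg n$, given a consistent estimate of $\Gamma$. Their Assumption 1 requires Gaussian noise and $\sqrt\lambda\gg1+p/n$, which for strong spikes means $n\gg\sqrt p$.

## 2. New results

Fix $\kappa\ge1$. Call a random vector or matrix *standard* if its entries are independent and centered, with variance one and sub-Gaussian norm at most $\kappa$.

### 2.1 The Gurdogan–Shkolnik estimator

**Theorem 1.** Let $E=\Gamma^{1/2}ZO$, with $Z$ standard and $O$ a fixed matrix with $n$ orthonormal columns. Let $X$ be fixed. Assume
$$\kappa^{-1}I\preceq\Gamma\preceq\kappa I,\qquad X^\top X\succeq(n/\kappa)I,\qquad|z_\perp|\ge1/\kappa .$$
There are $c,C>0$, depending only on $\kappa$, for which the following hold.

**(a) Rate.** Let $t\ge1$ and suppose
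$$\epsilon_t^2:=\Big(1+\frac tn\Big)\Big(\frac1\lambda+\frac p{n\lambda^2}\Big)\le c .$$
With probability at least $1-Ce^{-t}$, the vector $u_\sharp$ is well defined and
$$\lambda|\mathcal E(H_\sharp)|^2\le|B^\top u_\sharp|^2\le C\Big[\frac{q+t}n+\Big(1+\frac tn\Big)\epsilon_t^2\Big].$$

**(b) Too many factors.** Suppose also $n+t\le cp$. On the same event, the estimator computed with any $k\in[q,n-1]$ in place of $q$ satisfies $|B^\top u_\sharp|^2\le C(1+t/n)$ whenever it is defined.

**(c) Limit law.** Let $Z$ be Gaussian, $q$ fixed, $p\to\infty$ and $\lambda\ge p/\kappa$. Let $n=o(p)$ be fixed or growing. Put $\alpha=(X^\top X)^{-1/2}(B^\top B)^{-1}B^\top z$ and
$$\Omega=\frac{(z_\perp^\top\Gamma z_\perp)I+\operatorname{tr}(\Gamma^2)\big[|\alpha|^2I+(1+\frac2{n-q})\alpha\alpha^\top\big]}{|z_\perp|^2+\operatorname{tr}(\Gamma)|\alpha|^2}.$$
Then $\Omega^{-1/2}(X^\top X)^{1/2}B^\top u_\sharp\Rightarrow N(0,I_q)$.

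A random $X$ independent of $Z$ is handled by conditioning. For fixed $n$ and $\lambda\asymp p$, we get $\mathcal E(H_\sharp)=O_P(p^{-1/2})$, so $\hat D_p=O_P(1)$ by (1). This proves the behavior observed numerically in [1]. For fixed $n$, the bound $|B^\top u_\sharp|=O_P(1)$ holds for all $\lambda\gg\sqrt p$.

A rate needs a quantitative assumption on the noise. The deterministic Lemma 4 behind Theorem 1 also gives $\mathcal E(H_\sharp)\to0$ under exactly the hypotheses of [1].

### 2.2 Convex constraints

Now let $K\subset\mathbb R^p$ be closed and convex, and let $K_1=\{w\in K:|w|\le1\}$. After a common rescaling of $K$ and $\zeta$, assume that $|\zeta|\le1$ ($\zeta=0$ is allowed) and that, for some $r\in(0,1]$,
$$\max_{w\in K_1}\langle v,w\rangle\ge r\quad\text{for every unit }v\in\operatorname{col}B.\tag{H}$$
By convex separation, (H) says that $PK_1$ contains the ball of radius $r$ in $\operatorname{col}B$. That is, factor risk can be hedged within $K$.

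We observe $2n$ independent copies of $Bx+\Gamma^{1/2}\xi$, where $(x,\xi)$ is standard. The unknown matrix $\Gamma$ is diagonal, with $\Gamma_{ii}\ge1/\kappa$ and $\Sigma_{ii}\le\kappa$. Let $Y$ hold the first $n$ observations, and let $S$ be the sample second-moment matrix of the other $n$.

**The estimator.**

1. Keep the singular values of $Y$ exceeding $C_0(\sqrt p+\sqrt n)$, where $C_0=C_0(\kappa)$ is large. Let $\hat u_j$ be their left singular vectors. Let $\hat P$ and $\hat\Pi$ project onto their left and right singular spaces.
2. For each row $Y_i$, let $\hat\sigma_i$ be $|(I-\hat\Pi)Y_i|/\sqrt n$, clipped to $[\kappa^{-1/2},\kappa^{1/2}]$. Put $\hat\Gamma=\operatorname{diag}(\hat\sigma_i^2)$.
3. Let $w_0$ maximize $\langle\zeta,w\rangle-\frac12w^\top\hat\Gamma w$ over $K\cap\ker\hat P$.
4. Let $h_j^\pm$ maximize $\pm\langle\hat u_j,w\rangle$ over those $w\in K_1$ orthogonal to all $\hat u_i$, $i\ne j$.
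5. Let $\hat w$ maximize $\langle\zeta,w\rangle-\frac12w^\top Sw$ over the convex hull of $w_0$ and the $h_j^\pm$.

Break ties by least norm. If a step is infeasible, return a fixed point of $K$. All the programs are convex, and $q,r,\lambda$ are not inputs. Step 5 borrows the idea of convex aggregation on a held-out sample [10].

**Theorem 2.** There are $c,C>0$, depending only on $\kappa,q,r$, with the following property. If $(p+n)/(n\lambda)\le c$ and $1\le t\le cn$, then with probability at least $1-Ce^{-t}$,
$$\max_KQ-Q(\hat w)+|B^\top\hat w|^2\le C\Big(\frac tn+\frac{p+n}{n\lambda}\Big).$$
More generally, let $\Gamma$ be any symmetric matrix with spectrum in $[1/\kappa,\kappa]$. Replace Step 2 by any estimate $\hat\Gamma$ with the same spectral bounds that is computed from $Y$. Then the bound holds with $C\|\hat\Gamma-\Gamma\|^2$ added.

For diagonal $\Gamma$ and $\lambda\asymp p\ge n$, the regret is of order $1/n$ and $|P\hat w|$ is of order at most $(np)^{-1/2}$. Neither bound involves $\log p$ or the number of constraints.

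**Examples.** For $K=\mathbb R^p$, (H) holds with $r=1$. For minimum variance portfolios take $\zeta=0$, write $z=1_p/\sqrt p$, and fix a scale $m\in(0,1]$.

* *Budget constraint:* $K=\{w:\langle z,w\rangle=m\}$. If $|z_\perp|\ge3m$, then (H) holds with $r=m$. Indeed, for $v\in\operatorname{col}B$ with $|v|\le m$, the point $v+(m-\langle z,v\rangle)z_\perp/|z_\perp|^2$ lies in $K_1$ and projects to $v$.
* *Long only:* $K=\{w\ge0:\langle z,w\rangle=m\}$. Suppose that for each unit $\theta$, at least $m^2p$ rows $b_i$ of $B$ satisfy $\langle b_i,\theta\rangle\ge m$. Equal weights on those rows give $w\in K_1$ with $\langle B\theta,w\rangle\ge m^2\sqrt p$. Since $|B\theta|\le\sqrt{\kappa p}$, (H) holds with $r=m^2/\sqrt\kappa$.

In both cases $w^\top\Sigma w\ge m^2/\kappa$ on $K$. So, for $p\ge n$ and diagonal $\Gamma$, the ratio of realized to minimal variance tends to one whenever $n\gg p/\lambda$. The condition in [9] is $n\gg p/\sqrt\lambda$.

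### 2.3 Optimality

**Theorem 3.** Let the noise be Gaussian with known $\Gamma=I$. In (b) and (c), there are $2n$ observations from $N(0,\Sigma)$, and $\zeta=1_p/\sqrt p$.

**(a)** There are absolute constants $c,C>0$ such that the following holds for $q\le cp$. Let $X$ be fixed and known, let $u$ be any unit-vector statistic, and let $x>0$. Then some $B$ with $\lambda I\preceq B^\top B\preceq9\lambda I$ and $|Pz|\le\frac12$ satisfies
$$\mathbb P\big(|B^\top u|^2\le x\big)\le\mathbb P\Big(\chi_q^2\le x\Big(\|X\|^2+\frac p{4\lambda}\Big)\Big)+Ce^{-cp}.$$

**(b)** Let $K=\mathbb R^p$, $p\ge100q$ and $1\le\lambda\le p/(4q)$. For every estimator $\hat w$ there is a $B$ with $B^\top B=\lambda I$, $\Sigma_{ii}\le3$ and $|z_\perp|^2\ge\frac12$ such that, with probability at least $\frac12$,
$$\max Q-Q(\hat w)\ge c_q\min\{1,p/(n\lambda)\}.$$
Here $c_q>0$ depends only on $q$. The same bound holds for the relative excess variance under the budget constraint.

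**(c)** Let $q=1$, $K=[0,\infty)^p$, and let the entries of $B$ be independent and uniform on $\{0,1\}$. If $n=o(\log p)$, then $\max_KQ\ge\frac14-o_P(1)$, while every $K$-valued estimator has $Q(\hat w)\le o_P(1)$.

These lower bounds have the following consequences.

* Theorem 1(a) has the optimal order $q/n$ when $\|X\|^2\lesssim n$ and $\lambda\gtrsim p/n+n/q$. I do not claim that it is optimal for smaller $\lambda$.
* In Theorem 1(c), let $\Gamma=I$, $n\to\infty$ and $X^\top X/n\to I$. Then $\Omega\to I$, so $n|B^\top u_\sharp|^2\Rightarrow\chi^2_q$. This matches Theorem 3(a), including the constant.
* For fixed $q$ and $p\ge n$, Theorem 2 has the minimax order $p/(n\lambda)$; note that $\lambda\le\kappa p$ there. The condition $n\gg p/\lambda$ is necessary.
* Condition (H) cannot be dropped. It does exclude long-only problems in which all loadings on some factor are nonnegative.

## 3. A deterministic expansion

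Let $M=BX^\top$ have rank $q$ and smallest nonzero singular value $s$. Let $\Pi$ project onto $\operatorname{col}X$, let $\hat\Pi=VV^\top$, and let $P_1$ project onto $\operatorname{span}(B,z)$. For any $\tau>0$ define
$$\Delta=E^\top E-\tau I,\qquad\delta=\|\Delta\|,\qquad\bar\Delta=\frac{\operatorname{tr}((I-\Pi)\Delta)}{n-q},$$
$$f=\|E^\top P_1\|,\qquad\epsilon=\frac fs+\frac\delta{s^2}.$$
With $N=L-\hat\tau I$ and $M^+$ the pseudoinverse, put
$$a=VN^{-1}V^\top Y^\top z,\qquad a_0=M^+z,\qquad d_0=z-Ma,\qquad d=z-Ya=d_0-Ea .$$
The vector $d$ is the negatively ridged discriminant vector of Yoon and Jung [5], who observed its connection with James–Stein subspaces.

**Lemma 4.** There are absolute constants $c,C>0$ such that, if $\epsilon\le c$, then $N\succ0$, $|a|\le6/s$ and
$$|d_0-z_\perp|+s|a-a_0|+|Pd|+\big|\langle z,d\rangle-|z_\perp|^2\big|\le C\epsilon,\tag{2}$$
$$\big||d|^2-|z_\perp|^2-\tau|a|^2\big|\le C\epsilon,\tag{3}$$
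$$\big|M^\top d+\Pi E^\top d_0-\Pi(\Delta-\bar\Delta I)\Pi a\big|\le C\epsilon\,(f+\delta|a|).\tag{4}$$
If moreover $C\epsilon<|z_\perp|^2$, then $u_\sharp$ is well defined and equals $d/|d|$.

*Proof.* **Eigenvalues.** Since $2|\langle Mv,Ev\rangle|\le\frac12|Mv|^2+2f^2|v|^2$,
$$Y^\top Y-\tau I\succeq\tfrac12M^\top M-(2f^2+\delta)I.\tag{5}$$
Also
$$Y^\top Y\succeq E^\top(I-P)E\succeq(\tau-f^2)I+\Delta.\tag{6}$$
On the $(n-q)$-dimensional space $\ker M$, the quadratic forms of $Y^\top Y$ and $\tau I+\Delta$ agree. Together with (6), the min–max principle gives
$$|\ell_j-\tau|\le\delta+f^2\qquad(j>q).\tag{7}$$
For small $\epsilon$, (5) and (7) imply $N\succeq(s^2/4)I$ and $V^\top M^\top MV\preceq4N$. Hence
$$\|N^{-1/2}\|\le2/s,\qquad\|MVN^{-1/2}\|\le2.\tag{8}$$
The same bounds hold with $L-\tau I$ in place of $N$.

**Eigenvectors and noise level.** Multiplying $Y^\top YV=VL$ by $I-\Pi$ gives
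$$(I-\Pi)V=(I-\Pi)(E^\top M+\Delta)V(L-\tau I)^{-1}.$$
Therefore $\|\hat\Pi-\Pi\|=\|(I-\Pi)V\|\le4\epsilon$.

We have $(n-q)\hat\tau=\operatorname{tr}((I-\hat\Pi)Y^\top Y)$. By Ky Fan's principle this is at most $\operatorname{tr}((I-\Pi)Y^\top Y)=(n-q)(\tau+\bar\Delta)$. By (6) it is at least
$$(n-q)(\tau-f^2+\bar\Delta)+\operatorname{tr}((\Pi-\hat\Pi)\Delta).$$
The rank of $\Pi-\hat\Pi$ is at most $2(n-q)$, so
$$|\hat\tau-\tau-\bar\Delta|\le f^2+8\epsilon\delta.\tag{9}$$

**An exact identity.** By (8), $|N^{-1/2}V^\top Y^\top z|\le2+2f/s\le3$. Thus $|a|\le6/s$, $|Ma|\le6$ and $|d_0|\le7$.

The definition of $a$ gives $V^\top Y^\top d=(N-L)V^\top a=-\hat\tau V^\top a$. On the other hand, $Y^\top d=M^\top d+E^\top d_0-(\tau I+\Delta)a$. Hence
$$\hat\Pi M^\top d=\hat\Pi g,\qquad g:=-E^\top d_0+\Delta a+(\tau-\hat\tau)a.\tag{10}$$
Because $\Pi M^\top=M^\top$, it follows that $M^\top d-\Pi g=(\Pi-\hat\Pi)(M^\top d-g)$. For small $\epsilon$ this yields
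$$|M^\top d|\le2|g|,\qquad|M^\top d-\Pi g|\le12\epsilon|g|.\tag{11}$$
Since $d_0\in\operatorname{span}(B,z)$ and $f^2|a|\le6\epsilon f$, (7) gives $|g|\le C(f+\delta|a|)\le C\epsilon s$. Now (4) follows from (11), (9) and $|(I-\Pi)a|\le4\epsilon|a|$.

**The remaining estimates.** We have $|Pd|\le|M^\top d|/s\le C\epsilon$. The other parts of (2) follow in turn from
$$d_0-z_\perp=Pd+PEa,\qquad a-a_0=(I-\Pi)a-M^+(d_0-z_\perp),$$
$$\langle z,d\rangle=\langle z,d_0\rangle-\langle E^\top z,a\rangle .$$
For (3), expand $|d|^2=|d_0|^2+\tau|a|^2+a^\top\Delta a-2\langle E^\top d_0,a\rangle$.

**Identification of $u_\sharp$.** Note that $d=z-H\Psi^{-2}H^\top z$. If $C\epsilon<|z_\perp|^2$, then $0<\langle z,d\rangle\le1-|H^\top z|^2$. So $z\notin\operatorname{col}H$ and $H_+$ is defined. Direct calculation gives $H^\top H_+=\Psi$ and
$$H_+^\top d=\Psi(I-\Psi^{-2})H^\top z+(\Psi^{-1}-\Psi)H^\top z=0.$$
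Thus $\operatorname{col}H_+$ is the orthogonal complement of $d$ in the $(q+1)$-dimensional space $\operatorname{span}(H,z)$. The component of $z$ orthogonal to it is $\langle z,d\rangle d/|d|^2$. ∎

Under the hypotheses of [1], take $\tau=\gamma^2p$. Then $s^2\asymp p$, $f=o(\sqrt p)$ and $\delta=o(p)$ almost surely. So (2) and (3) give $|\mathcal E(H_\sharp)|=O(\epsilon)\to0$.

## 4. Proof of Theorem 1

We use four standard facts [11, Proposition 2.6.1 and Theorems 3.1.1, 6.2.1, 4.4.5, 4.6.1]. Let $\xi\in\mathbb R^k$ be standard and $t\ge1$. Each bound holds with probability at least $1-2e^{-t}$, with $C$ depending only on the sub-Gaussian norm.

* **(F1)** $|\langle v,\xi\rangle|\le C|v|\sqrt t$ for fixed $v$, and $\big||\xi|-\sqrt k\big|\le C\sqrt t$.
* **(F2)** $|\xi^\top A\xi-\operatorname{tr}A|\le C(\|A\|_F\sqrt t+\|A\|t)$ for fixed $A$.
* **(F3)** A standard $p\times n$ matrix has norm at most $C(\sqrt p+\sqrt n+\sqrt t)$.
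* **(F4)** If $k+t\le n$, the sample second-moment matrix of $n$ independent centered isotropic sub-Gaussian vectors in $\mathbb R^k$ is within $C\sqrt{(k+t)/n}$ of $I$.

**(a)** Take $\tau=\operatorname{tr}\Gamma\asymp p$. For fixed unit vectors $v,v'$, the variable $v^\top E^\top v'$ is a linear form in $Z$ with coefficient norm at most $\sqrt\kappa$. Both $v^\top\Delta v$ and $\bar\Delta$ are centered quadratic forms in $Z$ with $\|A\|\le\kappa$ and $\|A\|_F\le\kappa\sqrt p$.

Apply (F1) and (F2) on $\frac14$-nets of unit spheres, which have at most $9^k$ points in dimension $k$. With probability at least $1-Ce^{-t}$, we get $|\bar\Delta|\le C(\sqrt{pt}+t)$ and
$$\|\Pi'E^\top P_1\|\le C\sqrt{k+t},\qquad\|\Pi'\Delta\Pi'\|\le C\sqrt{k+t}\,\big(\sqrt p+\sqrt{k+t}\big)\tag{12}$$
for both $(\Pi',k)=(\Pi,q)$ and $(\Pi',k)=(I,n)$.

Since $s^2\ge n\lambda/\kappa$, we have $\epsilon\le C\epsilon_t$ and, for small $c$, $\sqrt{n+t}\le s$. Lemma 4 applies and $u_\sharp=d/|d|$. By (3) and $|a|\le6/s$,
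$$1+|d_0|+(\sqrt p+s)|a|\le C|d| .$$
Substituting this and (12) into (4) gives
$$|M^\top u_\sharp|\le C\big(\sqrt{q+t}+\epsilon_t\sqrt{n+t}\big).$$
Finally, $|B^\top u_\sharp|^2\le\kappa|M^\top u_\sharp|^2/n$.

**(b)** Define $\hat\tau,a,d_0,d,g$ using $k$ components. The last step of Lemma 4 shows that $u_\sharp=\pm d/|d|$ whenever $u_\sharp$ is defined. Identity (10) is algebraic, so it holds for the projector onto the first $k$ eigenvectors. It therefore holds for $\hat\Pi$, whose range is smaller. Thus (11) remains valid, and (7) gives
$$|M^\top d|\le2f|d_0|+2(2\delta+f^2)|a|\le C\sqrt{n+t}\,\big(|d_0|+\sqrt\tau|a|\big).$$
Since $n+t\le cp$, we have $f\le\sqrt\tau/4$ and $\delta\le\tau/4$. Expanding $|d_0-Ea|^2$ then gives $|d|^2\ge\frac12(|d_0|^2+\tau|a|^2)$. Hence $|M^\top u_\sharp|\le C\sqrt{n+t}$.

**(c)** Put $V_0=X(X^\top X)^{-1/2}$. Then $a_0=V_0\alpha$ and $|\alpha|\le1/s\le C(np)^{-1/2}$. By (12),
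$$\epsilon=O_P(p^{-1/2}),\qquad f=O_P(\sqrt n),\qquad\delta/s=O_P(1).$$
By (2), replacing $d_0,a$ by $z_\perp,a_0$ in (4) leaves an error of at most $C\epsilon(f+\delta/s)=o_P(1)$.

Work in an eigenbasis of $\Gamma$, with eigenvalues $\gamma_i$. The components of row $i$ of $E$ along $V_0$ and its complement are $\sqrt{\gamma_i}\,\xi_i$ and $\sqrt{\gamma_i}\,\xi_i'$. Here $\xi_i\sim N(0,I_q)$ and $\xi_i'\sim N(0,I_{n-q})$ are all independent. Multiplying (4) by $V_0^\top$ gives
$$(X^\top X)^{1/2}B^\top d=\sum_{i=1}^p\Big\{-\sqrt{\gamma_i}\,z_{\perp i}\,\xi_i+\gamma_i\Big(\xi_i\xi_i^\top-\frac{|\xi_i'|^2}{n-q}I\Big)\alpha\Big\}+o_P(1).$$
The summands are independent and centered, and their linear and quadratic parts are uncorrelated. Also $\operatorname{Cov}(\xi_i\xi_i^\top\alpha)=|\alpha|^2I+\alpha\alpha^\top$ and $\operatorname{Var}(|\xi_i'|^2)=2(n-q)$. The covariance of the sum is therefore the numerator of $\Omega$, whose eigenvalues lie in $[c,C]$.

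At most $\sqrt p$ indices have $|z_{\perp i}|>p^{-1/4}$. Their quadratic parts have total variance $o(1)$, and their linear parts are exactly Gaussian. The third absolute moments of the other summands add up to $O(p^{-1/4})$. By Lyapunov's theorem the sum is asymptotically normal.

Finally, (2) and (3) give $|d|^2=|z_\perp|^2+\tau|\alpha|^2+o_P(1)$. Slutsky's lemma completes the proof. ∎

## 5. Proof of Theorem 2

Constants now depend on $\kappa,q,r$. For symmetric $A$ with spectrum in $[1/\kappa,\kappa]$, put $F_A(w)=\langle\zeta,w\rangle-\frac12w^\top Aw$. Then $F_A\le\kappa/2$ everywhere, and $F_A\ge-1-\kappa/2$ on $K_1$.

**Lemma 5.** Let $\Theta$ be an orthogonal projector such that $\Theta K_1$ contains the ball of radius $r/2$ in its range. Then $F_A$ has a unique maximizer $w_*$ on $K\cap\ker\Theta$. There is a $\mu$ in the range of $\Theta$ such that $|w_*|+|\mu|\le C$ and
$$F_A(w)\le F_A(w_*)+\langle\mu,w\rangle-\tfrac12(w-w_*)^\top A(w-w_*)\qquad(w\in K).\tag{13}$$

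*Proof.* Existence and uniqueness follow from strong concavity. The inequality $F_A(w_*)\ge-1-\kappa/2$ bounds $|w_*|$.

The function $\phi(v)=\sup\{F_A(w):w\in K,\ \Theta w=v\}$ is concave. On the ball of radius $r/2$ its values lie in $[-1-\kappa/2,\kappa/2]$. It therefore has a supergradient $\mu$ at $0$ with $|\mu|\le2(1+\kappa)/r$. Thus $w_*$ maximizes $F_A(w)-\langle\mu,w\rangle$ over $K$. Expanding this quadratic at $w_*$ and using first-order optimality gives (13). ∎

Write $F=F_\Gamma$. Apply Lemma 5 to $(P,\Gamma)$, and call the resulting deterministic pair $(w^\circ,\mu)$. For $w\in K$,
$$Q(w)+\tfrac14|B^\top w|^2\le F(w^\circ)+|\mu||Pw|-\tfrac\lambda4|Pw|^2\le F(w^\circ)+C/\lambda.\tag{14}$$
Apply (14) to the maximizer of $Q$ and to $\hat w$. It then suffices to bound $F(w^\circ)-Q(\hat w)$.

Set $\eta_0^2=(p+n)/(n\lambda)\ge1/\lambda$ and
$$\eta=\|\hat P-P\|,\qquad\beta=|\hat Pw^\circ|,\qquad\nu=|(\hat\Gamma-\Gamma)w^\circ|,\qquad\omega=\beta+\eta^2+\nu^2 .$$

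**Step 1: $\omega\le C(t/n+\eta_0^2)$.** Write $Y=BX^\top+E$, and use $s,\Pi$ as in Section 3. By (F1), (F3) and (F4), the following hold with probability at least $1-Ce^{-t}$:

* the singular values of $X$ lie in $[\sqrt n/2,2\sqrt n]$;
* $\|E\|\le C_0(\sqrt p+\sqrt n)$;
* $|\Pi E^\top w^\circ|\le C\sqrt t$ and $|E^\top w^\circ|\le C\sqrt n$.

For the last item, condition on $X$ and note that the entries of $E^\top w^\circ$ are independent and sub-Gaussian.

On this event $s\ge\sqrt{n\lambda}/2$ and $\|E\|/s\le C\eta_0$. By Weyl's inequality, exactly $q$ singular values are kept, and each is at least $s/2$. The singular vector matrices satisfy $H=YVL^{-1/2}$ and $V=Y^\top HL^{-1/2}$. Multiplying these by $I-P$ and $I-\Pi$ respectively gives
$$\eta\le C\eta_0,\qquad\|\hat\Pi-\Pi\|\le C\eta_0 .$$
Because $B^\top w^\circ=0$, we have $H^\top w^\circ=L^{-1/2}V^\top E^\top w^\circ$. So $\beta$ is of second order:
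$$\beta\le\frac2s|\hat\Pi E^\top w^\circ|\le C\frac{\sqrt t+\eta_0\sqrt n}{\sqrt{n\lambda}}\le C\Big(\frac tn+\eta_0^2\Big).$$

Next write $Y_i=Xb_i+e_i$ and $\sigma_i^2=\Gamma_{ii}$. Then
$$|(I-\hat\Pi)Y_i-e_i|\le|\Pi e_i|+C\eta_0(|Xb_i|+|e_i|).$$
Let $G_i=\big||e_i|-\sigma_i\sqrt n\big|+|\Pi e_i|$. Since $|b_i|^2\le\kappa$ and clipping cannot increase the error,
$$|\hat\sigma_i-\sigma_i|\le C(G_i/\sqrt n+\eta_0).$$
By (F1), each $G_i$ has bounded sub-Gaussian norm. By the triangle inequality, $\sum_i(w_i^\circ)^2G_i^2$ has bounded sub-exponential norm, so it is at most $Ct$ with probability at least $1-2e^{-t}$. Hence $\nu^2\le C(t/n+\eta_0^2)$.

Diagonality of $\Gamma$ is used only in this bound on $\nu$. In the general version, use $\nu\le C\|\hat\Gamma-\Gamma\|$ instead.

**Step 2: the programs are feasible.** For small $c$ we have $\eta\le r/(8\sqrt q)$. For a unit $v$ in the range of $\hat P$, (H) gives
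$$\max_{K_1}\langle v,w\rangle\ge r(1-\eta)-\eta\ge r/2 .$$
So $\hat PK_1$ contains the ball of radius $r/2$. Lemma 5 applies to $(\hat P,\hat\Gamma)$ and gives $w_0$. Also $\hat Ph_j^\pm=\pm\theta_j^\pm\hat u_j$ with $\theta_j^\pm\ge r/2$.

Let $T\subset K_1$ be the convex hull of the $h_j^\pm$. For a unit $v\in\operatorname{col}B$,
$$\max_{h\in T}\langle v,h\rangle\ge\frac{r(1-\eta)}{2\sqrt q}-\eta\ge r':=\frac r{4\sqrt q}.$$
Hence $PT$ contains the ball of radius $r'$ in $\operatorname{col}B$.

**Step 3: $w_0$ is nearly optimal for $F$.** Put $g=w_0-w^\circ$. Since $Pw_0=(P-\hat P)g-\hat Pw^\circ$,
$$|Pw_0|\le\beta+\eta|g|.\tag{15}$$
Inequality (13) for $(P,\Gamma)$, at $w=w_0$, gives
$$F(w^\circ)-F(w_0)\ge\tfrac12g^\top\Gamma g-C|Pw_0|.$$
Now use (13) for $(\hat P,\hat\Gamma)$ at $w=w^\circ$, together with $F(w)-F_{\hat\Gamma}(w)=\frac12w^\top(\hat\Gamma-\Gamma)w$. This gives
$$F(w^\circ)-F(w_0)\le C\beta+\nu|g|-g^\top\hat\Gamma g+\tfrac12g^\top\Gamma g.\tag{16}$$
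Comparing the two bounds yields $|g|^2/\kappa\le C\beta+C(\nu+\eta)|g|$, so $|g|^2\le C\omega$. Substituting into (15) and (16),
$$|Pw_0|\le C\omega,\qquad F(w^\circ)-F(w_0)\le C\omega .$$

**Step 4: the hull contains an exactly hedged point.** If $Pw_0=0$, put $\bar w=w_0$. Otherwise choose $h\in T$ with $Ph=-r'Pw_0/|Pw_0|$, and put
$$\bar w=(1-\theta)w_0+\theta h,\qquad\theta=\frac{|Pw_0|}{|Pw_0|+r'}\le C\omega .$$
Then $P\bar w=0$, so $\bar w^\top\Sigma\bar w=\bar w^\top\Gamma\bar w\le C$. By concavity,
$$Q(\bar w)=F(\bar w)\ge F(w_0)-C\omega\ge F(w^\circ)-C\omega.\tag{17}$$

**Step 5: the second sample finds a point nearly as good.** Condition on $Y$. The span $W$ of $w_0$ and the $h_j^\pm$ is then fixed and has dimension at most $2q+1$. Write $|w|_\Sigma^2=w^\top\Sigma w$. For an observation $y$, the variable $\langle y,w\rangle$ has sub-Gaussian norm at most $C|w|_\Sigma$.

Apply (F4) in a $\Sigma$-orthonormal basis of $W$. With probability at least $1-2e^{-t}$,
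$$|v^\top(S-\Sigma)w|\le\rho|v|_\Sigma|w|_\Sigma\quad(v,w\in W),\qquad\rho=C\sqrt{t/n}\le\tfrac14 .$$
Let $g'=\bar w-\hat w$. Optimality of $\hat w$ gives $\langle\zeta-S\hat w,g'\rangle\le0$. Therefore
$$\begin{aligned}Q(\bar w)-Q(\hat w)&=\langle\zeta-\Sigma\hat w,g'\rangle-\tfrac12|g'|_\Sigma^2\\&\le\rho\big(|\bar w|_\Sigma+|g'|_\Sigma\big)|g'|_\Sigma-\tfrac12|g'|_\Sigma^2\\&\le\rho^2|\bar w|_\Sigma^2\le Ct/n .\end{aligned}$$
Combining this with (17), Step 1 and (14) proves the theorem. ∎

## 6. Proof of Theorem 3

**(a)** Give $B$ independent $N(0,4\lambda/p)$ entries. Given $Y$, its rows are independent Gaussian vectors with common covariance
$$A=\Big(X^\top X+\frac p{4\lambda}I\Big)^{-1}.$$
Since $|u|=1$, the vector $B^\top u$ is conditionally Gaussian with covariance $A$. By Anderson's inequality [12], the Gaussian measure of a centered ball is largest when the mean is zero. Hence, averaged over the prior,
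$$\mathbb P(|B^\top u|^2\le x)\le\mathbb P(\chi_q^2\le x\|A^{-1}\|).$$

By (F4) and (F1), outside an event of prior probability $Ce^{-cp}$ we have $\lambda I\preceq B^\top B\preceq9\lambda I$ and $|B^\top z|^2\le\lambda/4$. These imply $|Pz|\le\frac12$. Conditioning the prior on these properties raises any probability by at most $Ce^{-cp}$. So some admissible $B$ satisfies the bound.

**(b)** Let $k=\lfloor p/(4q)\rfloor\ge25$, so that $2k\ge p/(4q)\ge\lambda$. Take $q$ disjoint blocks of $2k$ coordinates. They cover at most half of all coordinates. Let columns $2,\dots,q$ of $B$ be $\sqrt\lambda$ times the normalized indicators of blocks $2,\dots,q$.

Let $v_0$ be the normalized indicator of block 1. For $\sigma\in\{\pm1\}^k$, let the first column of $B$ be $\sqrt\lambda\,v_\sigma$, where
$$v_\sigma=\sqrt{1-\theta^2}\,v_0+\frac{\theta}{\sqrt{2k}}(\sigma,-\sigma,0),\qquad\theta^2=\min\Big\{\frac12,\frac k{32n\lambda}\Big\}.$$
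Then $B^\top B=\lambda I$, $\Sigma_{ii}\le3$ and $|z_\perp|^2\ge\frac12$.

By the Varshamov–Gilbert bound, there are at least $e^{k/8}$ sign vectors at mutual Hamming distance at least $k/4$. For any two of them, $|v_\sigma-v_{\sigma'}|\ge\theta$. The maximizer of $Q$ is $w_\sigma=\zeta-\frac\lambda{1+\lambda}P\zeta$. The inner product $\langle v_\sigma,\zeta\rangle$ does not depend on $\sigma$, and its square is at least $1/(8q)$. Therefore
$$|w_\sigma-w_{\sigma'}|^2\ge\theta^2/(32q).$$

The Kullback–Leibler divergence of model $\sigma$ from the model with $v_0$ is $n\lambda^2\theta^2/(1+\lambda)\le k/32$. By Fano's inequality, every test for $\sigma$ has average error probability at least
$$1-\frac{k/32+\log2}{k/8}\ge\frac12 .$$
So for some $\sigma$, $|\hat w-w_\sigma|^2\ge\theta^2/(128q)$ with probability at least $\frac12$. The regret equals $\frac12|\hat w-w_\sigma|_\Sigma^2\ge\frac12|\hat w-w_\sigma|^2$, which proves the first claim.

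For the budget constraint $\langle\zeta,\hat w\rangle=1$, note that $\varrho=\langle\zeta,w_\sigma\rangle\in(0,1]$ does not depend on $\sigma$. The relative excess variance is
$$\varrho\,|\hat w-w_\sigma/\varrho|_\Sigma^2\ge|\varrho\hat w-w_\sigma|^2 .$$
Apply the preceding bound to the estimator $\varrho\hat w$.

**(c)** Write $B=b$. The vector with entries $\zeta_i1\{b_i=0\}$ has objective value $\frac14+o_P(1)$.

Now reveal the factors $X\in\mathbb R^{2n}$ to the estimator. Given the data, the $b_i$ are independent Bernoulli variables with means $\pi_i$ and log-odds $\langle Y_i,X\rangle-|X|^2/2$. These log-odds have expected absolute value at most $Cn$. By Markov's inequality, the set $J=\{i:\pi_i<p^{-1/4}\}$ satisfies $\mathbb E|J|/p\le Cn/\log p\to0$.

The inequality $Q(w)\ge0$ forces $|w|\le2$ and $\langle b,w\rangle\le1$. So we may assume $|\hat w|\le2$, replacing $\hat w$ by $0$ otherwise. Given the data, $\langle b,\hat w\rangle$ then has mean $\langle\pi,\hat w\rangle$ and variance at most one. On the event $Q(\hat w)\ge0$, it follows that $\langle\pi,\hat w\rangle=O_P(1)$. Since $\hat w\ge0$, on that event
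$$Q(\hat w)\le\langle\zeta,\hat w\rangle\le p^{-1/4}\langle\pi,\hat w\rangle+2\sqrt{|J|/p}=o_P(1).\qquad∎$$
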